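\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ex}{\mathcal{E}}
\newcommand{\piB}{\pi^{\mathcal{B}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{An explicit classifying space for exterior cohomology and
cohomology with compact supports\footnotetext{\textit{Mathematics
Subject Classification}: 55P57, 55N99.\vskip 4pt
\textit{Keywords}: Exterior CW-complex, exterior cohomology, compact
supports, Brown representability.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garc\'{\i}a-Calcines, Garc\'{\i}a-D\'{\i}az and Murillo proved that
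exterior cohomology is representable on based exterior CW-complexes.
We give a direct proof, which shows that the classifying space is the
classical one with a half-line attached at its base point. The proof
uses only the classical theory of CW-complexes, and it does not need
the continuity axiom. The explicit model also corrects two assertions
about the classifying space, concerning its connectedness and its
Brown-Grossman homotopy groups.
\end{abstract}

\section*{Introduction}

Exterior spaces \cite{GGH} are topological spaces with a chosen system
of neighborhoods of infinity. They form a complete and cocomplete
enlargement of the proper category, on which cohomology with compact
supports $H^*_c$ extends to the \emph{exterior cohomology} $H^*_\ex$.

The main theorem of Garc\'{\i}a-Calcines, Garc\'{\i}a-D\'{\i}az and
Murillo \cite[Thm.~0.1]{GGM} says that each $H^n_\ex$ is representable
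on based exterior CW-complexes. Their proof checks the hypotheses of
Brown's abstract theorem \cite{Br2}. This requires exterior homotopy
pushouts, a compactness theorem for sequential colimits, the exterior
cellular approximation and Whitehead theorems of \cite{Ganea}, and
wedge and Mayer-Vietoris properties, which they obtain from an
Alexandroff construction. They later applied Brown's abstract theorem
to exterior fibrations as well \cite{Fib}.

None of these tools is needed if one writes the classifying space
down. Fix an additive cohomology theory $H^*$, and let $L_n$ be a
pointed CW-complex representing $H^n$ in the classical sense. For
ordinary cohomology with coefficients in $R$, this is $K(R,n)$. Attach
$\R_+=[0,\infty)$ by its origin to the base point, and put
$$K_n=L_n\vee\R_+ ,$$
an open set being exterior when it contains some interval
$(t,\infty)$. An exterior map into $K_n$ takes values in the ray near
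infinity, so all the control needed there is provided by straight-line
homotopies. This leads to the following.

\begin{theorem}\label{main}
For every $n\ge0$ there is a class $u\in H^n_\ex(K_n)$ such that
$$T_u\colon[X,K_n]^{\R_+}\longrightarrow H^n_\ex(X),\qquad T_u[f]=f^*u,$$
is a natural bijection for all based exterior CW-complexes $X$. This
property determines the based exterior CW-complex $K_n$ up to based
exterior homotopy equivalence. Moreover, $K_n$ is e-path connected if
and only if $H^n(*)=0$. In particular it is e-path connected when
$H^*$ is ordinary and $n\ge1$.
\end{theorem}

In the proper category this gives:

\begin{theorem}\label{compact}
If $(X,\R_+)$ is a countable, locally finite, finite dimensional
relative CW-complex, with the cocompact externology, then
$T_u\colon[X,K_n]^{\R_+}\to H^n_c(X)$ is a bijection for every $n\ge0$.
\end{theorem}

There are two differences from the statements in \cite{GGM}. First,
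$H^*$ is not assumed to be continuous. Second, e-path connectedness is
asserted there without the condition $H^n(*)=0$. That assertion is
false, already for ordinary cohomology in degree $0$, although it
becomes true if only path connected $X$ are considered. Both facts are
proved in Remark \ref{connected}.

The one substantial result we quote is the existence of $L_n$ (Theorem
\ref{classical}). It involves no condition at infinity, and it is
itself a consequence of Theorem \ref{main}, applied to $X=Y\vee\R_+$
for pointed CW-complexes $Y$. Several ideas are borrowed. The
description of $H^n_c$ by compactly supported maps into $L_n$ is
folklore. Proper maps to the half-line are a standard tool \cite{EH},
also used in the exterior setting \cite{Ganea,Fib}. The \emph{tails}
defined below imitate the cofinal subspectra of \cite[Part III]{Adams},
and Lemma \ref{collar} is the usual collar construction
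\cite[Prop.~A.5]{Hatcher}.

Section 1 fixes the definitions and shows that every exterior set
contains a tail. In Section 2 we compute exterior cohomology by means
of tails. Section 3 contains the proofs of Theorems \ref{main} and
\ref{compact}, and ends with the Brown-Grossman groups of $K_n$.

\section{Exterior CW-complexes}

Our definitions are those of \cite[\S1]{GGM}. We write $I=[0,1]$, and
``almost all'' means all but finitely many.

An \emph{exterior space} is a space with a nonempty family of open
sets, called \emph{exterior}, which is closed under finite
intersections and open supersets. This family is its
\emph{externology}. A continuous map is \emph{exterior} if preimages of
exterior sets are exterior. A homotopy $F\colon X\times I\to Y$ is
\emph{exterior} if for each exterior $V\subset Y$ there is an exterior
$E\subset X$ with $F(E\times I)\subset V$. The \emph{cocompact}
externology consists of the complements of closed compact sets. It is
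the one used on $\R_+$, on $\N$, on disks and spheres, and on their
products with $\N$. An exterior space $X$ is \emph{e-path connected}
if it is path connected and any two exterior maps $\N\to X$ are
exterior homotopic.

A \emph{based exterior CW-complex} is a colimit $X$ of exterior spaces
$$\R_+=X^{-1}\subset X^0\subset X^1\subset\cdots,$$
where $X^k$ is obtained from $X^{k-1}$ by attaching any number of
copies of $D^k$ and of $\N\times D^k$, along exterior maps defined on
$S^{k-1}$ and on $\N\times S^{k-1}$. Maps and homotopies are
\emph{based} if they fix the ray $\R_+$ pointwise, and $[X,Y]^{\R_+}$
is the set of based exterior maps modulo based exterior homotopy.

Colimits of exterior spaces are formed on the underlying spaces, and
an open set is exterior when its preimage in each piece is exterior.
Hence $(X,\R_+)$ is a classical relative CW-complex; in particular $X$
is Hausdorff. By a \emph{cell} we always mean one of its classical
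closed cells $e=\psi(D^k)$, where $\psi$ is the characteristic map. Its
\emph{boundary} is $\partial e=\psi(S^{k-1})$ and its \emph{interior}
is $e\setminus\partial e$. Each copy of $\N\times D^k$ contributes a
sequence of cells $(e_i)_{i\in\N}$, which we call an \emph{$\N$-cell}.

\begin{definition}
A subset of $X$ is \emph{cofinal} if it contains an interval
$[t,\infty)$ of the ray and almost all terms of each $\N$-cell. A
\emph{tail} is a cofinal set $B$ which meets the ray exactly in an
interval $[t,\infty)$ and contains every cell whose interior it meets.
We write $\widehat B=B\cup\R_+$.
\end{definition}

Cofinal sets are closed under finite intersections and supersets. By
the description of colimits, in $X$ and in each of its skeleta,
\begin{equation}\label{criterion}
\text{a set is exterior if and only if it is open and cofinal.}
\end{equation}
The intersection of two tails is a tail, and tails are closed sets, by
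induction on skeleta. For a tail $B$, the set $\widehat B$ is a
subcomplex of $(X,\R_+)$, so $(X,\widehat B)$ is a relative CW-complex.
Contracting $[0,t]$ to $t$ gives a deformation retraction of
$\widehat B$ onto $B$.

From now on $X$ is a based exterior CW-complex.

\begin{lemma}\label{retraction}
There is an exterior retraction $r\colon X\to\R_+$.
\end{lemma}

\begin{proof}
Let $r$ be the identity on the ray. Send the $i$-th term of each
$0$-dimensional $\N$-cell to $i$, and the other $0$-cells to $0$.
Suppose $r$ is defined and exterior on $X^{k-1}$, with $k\ge1$. On a
$k$-cell $e=\psi(D^k)$ put
$$r(\psi(sz))=s\,r(\psi(z))+(1-s)\min_{\partial e}r,
\qquad z\in S^{k-1},\ s\in I.$$
Then $\min_e r=\min_{\partial e}r$. These minima tend to infinity along
each $k$-dimensional $\N$-cell, because its attaching map is exterior.
By \eqref{criterion}, $r$ is exterior on $X^k$, and in the end on $X$.
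\end{proof}

\begin{lemma}\label{tail}
Every exterior set $E\subset X$ contains a tail.
\end{lemma}

\begin{proof}
Choose $B^{-1}=[t,\infty)\subset E$. Obtain $B^k$ from $B^{k-1}$ by
adding all $k$-cells $e\subset E$ with $\partial e\subset B^{k-1}$. The
union of the $B^k$ is a tail provided that each $B^k$ is cofinal in
$X^k$, which we prove by induction.

Let $(e_i)$ be an $\N$-cell of dimension $k$. Almost all $e_i$ lie in
$E$, so we need only show that almost all $\partial e_i$ lie in
$B^{k-1}$. Otherwise, choose $x_i\in\partial e_i\setminus B^{k-1}$ for
infinitely many $i$. Since $r$ is exterior, $r(x_i)\to\infty$, so the
set $Z$ of these points is locally finite, hence closed. Then
$X^{k-1}\setminus Z$ is open in $X^{k-1}$ and contains $B^{k-1}$, so it
is exterior in $X^{k-1}$. As the attaching map is exterior, this set
contains almost all $\partial e_i$, a contradiction.
\end{proof}

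\section{Exterior cohomology}

Let $H^*$ be a cohomology theory on pairs of spaces satisfying the
homotopy, exactness, excision and additivity axioms. A nonnegatively
graded theory is regarded as zero in negative degrees. The
\emph{exterior cohomology} of an exterior space $Y$ is
$$H^n_\ex(Y)=\varinjlim_{E\text{ exterior}}H^n(Y,E).$$
For the cocompact externology this is $H^n_c(Y)$. Exterior maps and
homotopies give maps and homotopies of pairs, so $H^n_\ex$ is a functor
invariant under exterior homotopy.

We want to replace exterior sets by tails in this limit.

\begin{lemma}\label{collar}
If $B$ is a tail of $X$ and $E\supset B$ is open, there is an exterior
set $U$, with $B\subset U\subset E$, which deformation retracts onto $B$.
\end{lemma}

\begin{proof}
Let $U^{-1}\subset E$ be an interval, open in $\R_+$, containing
$B\cap\R_+$. Obtain $U^k$ from $U^{k-1}$ by adding the $k$-cells
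contained in $B$ and, from every other $k$-cell $\psi(D^k)$, the collar
$$\{\psi(sz):\ z\in S^{k-1},\ 0<s<1,\ \psi(z)\in U^{k-1},\
\psi([s,1]z)\subset E\}.$$
Then $U^k\cap X^{k-1}=U^{k-1}$. Since the segments $[s,1]z$ are
compact, induction shows that $U^k$ is open in $X^k$. So
$U=\bigcup U^k$ is open and lies between $B$ and $E$. It is exterior
by \eqref{criterion}.

For $k\ge0$, pushing the collars radially outwards deforms $B\cup U^k$
onto $B\cup U^{k-1}$, keeping the latter fixed. Perform this
deformation during $[2^{-k-1},2^{-k}]$, leaving $B\cup U^k$ at rest
until then. The resulting deformation of $U$ is continuous on each
$U^k\times I$, hence continuous. It ends in $B\cup U^{-1}$, which
deformation retracts onto $B$ along the ray.
\end{proof}

\begin{proposition}\label{comparison}
The restriction maps
$$H^n(X,E)\longrightarrow H^n(X,B)\stackrel{\cong}{\longleftarrow}
H^n(X,\widehat B),$$
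for $E$ exterior and $B\subset E$ a tail, induce an isomorphism
$$\theta\colon H^n_\ex(X)\longrightarrow
\varinjlim_{B\text{ tail}}H^n(X,\widehat B).$$
\end{proposition}

\begin{proof}
The second restriction is bijective because $\widehat B$ deformation
retracts onto $B$. The map $\theta$ is well defined by Lemma \ref{tail}
and because tails are closed under finite intersections. For $U$ as in
Lemma \ref{collar}, the restriction $H^n(X,U)\to H^n(X,B)$ is
bijective. Taking $E=X$ in that lemma shows that $\theta$ is
surjective. If a class in $H^n(X,E)$ is killed by $\theta$, it vanishes
in $H^n(X,B)$ for some tail $B\subset E$. It then vanishes in
$H^n(X,U)$, and so in $H^n_\ex(X)$.
\end{proof}

\section{Representability of exterior cohomology}

We use the classical representability theorem \cite{Br1} in the
following form. Brackets between pairs denote ordinary homotopy classes
of maps of pairs.

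\begin{theorem}\label{classical}
There are a CW-complex $L_n$, pointed at a $0$-cell, and a class
$\iota\in H^n(L_n,*)$ such that $g\mapsto g^*\iota$ is a bijection
$[(Y,A),(L_n,*)]\to H^n(Y,A)$ for every relative CW-complex $(Y,A)$
with $A\neq\emptyset$.
\end{theorem}

When $A$ is a point this is \cite[Thm.~4E.1]{Hatcher}, applied to the
reduced theory $H^*(-,*)$; no connectedness is assumed there. The
general case follows on passing to the pointed CW-complex $Y/A$, since
$H^n(Y/A,*)\cong H^n(Y,A)$.

The space $K_n=L_n\vee\R_+$ is a based exterior CW-complex without
$\N$-cells. The open sets $(t,\infty)$, $t\ge0$, form a base of its
externology. Collapsing the ray is a homotopy equivalence of pairs
$(K_n,\R_+)\to(L_n,*)$. Let $v\in H^n(K_n,\R_+)$ be the pullback of
$\iota$. For every tail $B$ of $X$ we then have a bijection
\begin{equation}\label{pairs}
[(X,\widehat B),(K_n,\R_+)]\stackrel{\cong}{\longrightarrow}
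H^n(X,\widehat B),\qquad [g]\mapsto g^*v.
\end{equation}
Define $u\in H^n_\ex(K_n)$ as the class of the restriction of $v$ to
$(K_n,(0,\infty))$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\colon X\to K_n$ be a based exterior map. By Lemma \ref{tail}
there are tails $B$ with $f(B)\subset\R_+$. For any such tail,
\begin{equation}\label{formula}
\theta T_u[f]\ \text{ is represented by }\ f^*v\in H^n(X,\widehat B).
\end{equation}
Indeed, we may shrink $B$ so that it lies in $f^{-1}(0,\infty)$, and
then this is the definition of $\theta$ and $u$. It suffices to prove
that $\theta T_u$ is bijective.

\medskip\noindent\emph{Surjectivity.}
By \eqref{pairs}, any element of the target of $\theta$ is represented
by $g^*v$ for some tail $B$ and some
$g\colon(X,\widehat B)\to(K_n,\R_+)$. On $\widehat B$, join $g$ to the
retraction $r$ of Lemma \ref{retraction} by the straight-line homotopy
in $\R_+$. By the classical homotopy extension property, $g$ is
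homotopic as a map of pairs to a map $f$ with $f=r$ on $\widehat B$.
This map is based. It is exterior by \eqref{criterion}, since the open
set $f^{-1}(t,\infty)$ contains the cofinal set
$B\cap r^{-1}(t,\infty)$. By \eqref{formula}, $\theta T_u[f]$ is the
given element.

\medskip\noindent\emph{Injectivity.}
Suppose $\theta T_u[f_0]=\theta T_u[f_1]$. By \eqref{formula} there is
a tail $B$, sent into $\R_+$ by both maps, such that $f_0^*v=f_1^*v$ in
$H^n(X,\widehat B)$. By \eqref{pairs} there is a homotopy
$F\colon X\times I\to K_n$ from $f_0$ to $f_1$ with
$F(\widehat B\times I)\subset\R_+$. On $\widehat B\times I$, deform $F$
along straight lines to
$$\ell(x,s)=(1-s)f_0(x)+sf_1(x).$$
This deformation is stationary on $\widehat B\times\partial I$, so it
glues with the stationary deformation on $X\times\partial I$. The pair
$(X\times I,\,X\times\partial I\cup\widehat B\times I)$ is a relative
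CW-complex, so the deformation extends to $X\times I$. It ends in a
homotopy $G$ from $f_0$ to $f_1$ with $G=\ell$ on $\widehat B\times I$.
In particular $G$ is based. For each $t\ge0$ the set
$$\{x\in X:\ G(\{x\}\times I)\subset(t,\infty)\}$$
is open, as $I$ is compact, and it contains the cofinal set
$B\cap f_0^{-1}(t,\infty)\cap f_1^{-1}(t,\infty)$. Hence $G$ is
exterior, and $[f_0]=[f_1]$.

\medskip\noindent\emph{Uniqueness and connectedness.}
Naturality of $T_u$ is clear, and uniqueness follows from the Yoneda
lemma. We have
$$\pi_0(K_n)=\pi_0(L_n)\cong H^n(S^0,*)\cong H^n(*),$$
so $K_n$ is path connected exactly when $H^n(*)=0$. In that case, let
$a,b\colon\N\to K_n$ be exterior. For almost all $i$ the points $a(i)$
and $b(i)$ lie in the ray, and they tend to infinity. Join these pairs
by segments, and the finitely many others by arbitrary paths. This is
an exterior homotopy from $a$ to $b$, so $K_n$ is e-path connected.
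\end{proof}

\begin{remark}\label{connected}
(i) Let $P$ be the ray together with one isolated $0$-cell. Then
$H^n_\ex(P)=H^n_c(P)\cong H^n(*)$, whereas $[P,Y]^{\R_+}=\pi_0(Y)$ for
every $Y$. So no path connected classifying space exists when
$H^n(*)\ne0$. The proof in \cite{GGM} takes the reduced cohomology of
the one-point compactification of $P$ to be zero, but that space is
homotopy equivalent to $S^0$.

(ii) For any $H^*$ and any $n\ge0$, let $K_n'$ be the path component of
the ray in $K_n$. The last step of the proof shows that it is e-path
connected. Based maps and homotopies from a path connected $X$ to $K_n$
take values in $K_n'$. Hence $K_n'$ represents $H^n_\ex$ on path
connected based exterior CW-complexes. By the Yoneda lemma it is, up to
based exterior homotopy equivalence, the only such complex that does so.
\end{remark}

\begin{proof}[Proof of Theorem \ref{compact}]
In each dimension with infinitely many cells, arrange them in a single
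sequence, to serve as an $\N$-cell. By local finiteness a compact set
meets only finitely many cells, and it meets the ray in a bounded set.
So, in each skeleton, cocompact sets are cofinal, and the attaching
maps are exterior for the cocompact externology. Conversely, since the
dimension is finite, the complement of an open cofinal set is a closed
subset of the union of a compact interval and finitely many cells, so
it is compact. By \eqref{criterion} and induction on skeleta, $X$ with
the cocompact externology is a based exterior CW-complex. Now apply
Theorem \ref{main}.
\end{proof}

Finally, the model makes the Brown-Grossman groups visible. For
$m\ge1$, an element of $\piB_m(K_n)$ is represented by a sequence of
maps $a_i\colon(S^m,*)\to(K_n,i)$ which together form an exterior map
$\N\times S^m\to K_n$. Such sequences are taken up to exterior homotopy
relative to $\N\times\{*\}$, and are added termwise.

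\begin{theorem}\label{groups}
For $m\ge1$ we have $\piB_m(K_n)\cong\bigoplus_{\N}\pi_m(L_n)$. In
particular, for ordinary cohomology with coefficients in $R$ and
$n\ge1$, this group is $\bigoplus_{\N}R$ if $m=n$ and is zero otherwise.
\end{theorem}

\begin{proof}
Taking the class of each $a_i$ gives a homomorphism
$$\piB_m(K_n)\longrightarrow\prod_{i\in\N}\pi_m(K_n,i)\cong
\prod_{\N}\pi_m(L_n).$$
Almost all $a_i$ take values in the ray, so the image lies in the
direct sum. Every element of the direct sum is realized by a sequence
with almost all $a_i$ constant. If every $a_i$ is nullhomotopic,
contract those lying in the ray along straight lines to $i$, and the
finitely many others by any pointed nullhomotopies. This homotopy is
exterior, so the homomorphism is injective.
\end{proof}

Thus the group $R^\infty$ of \cite[Thm.~3.4]{GGM}, defined there as a
countable product of copies of $R$, should be the direct sum.

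\end{document}
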